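\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\numberwithin{equation}{section}

\begin{document}

\title[Rigidity of the vacuum]{Rigidity of the vacuum for Klein--Gordon equations with time-dependent coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a scalar quantum field on $\R^{1+n}$, $n\geq2$, which starts in the Minkowski vacuum and is exposed during a finite time to a metric, an electromagnetic field and a potential. No symmetry, smallness or spatial decay is assumed. We prove that particles are created in every open set of momenta, unless the background is a gauge transform of the Minkowski one. For these backgrounds, this solves a problem of Vachaspati. We also prove that the correlations at one instant, between points farther apart than any fixed distance, determine the whole earlier background up to gauge. Finally, in any relativistic quantum field theory, we show that a unitary operator of finite range which fixes the vacuum conserves energy and momentum.
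\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of the problem}
Let $n\geq2$ and $T>0$. We write $X=(t,x)\in\R^{1+n}$ and $\eta=-dt^2+dx^2$. A \emph{background} is a triple $\mathcal B=(g,A,q)$ made of a Lorentzian metric, a real one-form and a real function on $\R^{1+n}$ such that:
\begin{itemize}
\item the components of $g$, $g^{-1}$, $A$, $q$ are smooth and bounded with all their derivatives;
\item $-g^{00}$ and the matrix $(g_{jk})_{1\leq j,k\leq n}$ have positive lower bounds;
\item $\mathcal B=(\eta,0,m^2)$ for $t\leq0$, with a constant $m\geq0$.
\end{itemize}
With $R_g$ the scalar curvature, we associate to $\mathcal B$ the equation
\begin{equation}\label{eq}
Pu:=-g^{\mu\nu}(\nabla_\mu-iA_\mu)(\nabla_\nu-iA_\nu)u+\Big(\frac{n-1}{4n}R_g+q\Big)u=0.
\end{equation}
Other couplings to the curvature can be included in $q$. We denote by $U$ the map which sends the Cauchy data $(u,\partial_tu)$ at $t=0$ to those at $t=T$.

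Assume that the quantized field is in the vacuum state for $t\leq0$, and set $E(p)=(|p|^2+m^2)^{1/2}$. The correlations of the field and of its momentum at time $T$ are described by the form
\begin{equation}\label{W}
W(h,h')=\int_{\R^n}\overline{(E\hat f_0+i\hat f_1)}\,(E\hat f'_0+i\hat f'_1)\,\frac{dp}{2E(2\pi)^n},\qquad h,h'\in C_0^\infty(\R^n;\C^2),
\end{equation}
where $(f_0,f_1)=U^{-1}h$ and $(f'_0,f'_1)=U^{-1}h'$.

We say that $\mathcal B$ is \emph{free at late times} if, for $t\geq T$,
\[g=-N_+^2dt^2+g_+,\qquad A=A_+\cdot dx,\qquad q=m_+^2,\]
with constants $N_+>0$, $A_+\in\R^n$, $m_+\geq0$ and a constant metric $g_+$ on $\R^n$. There \eqref{eq} reads $\partial_t^2u+\rho_+(D_x)u=0$, where $\rho_+(p)=N_+^2(|p-A_+|^2_{g_+^{-1}}+m_+^2)$. For $\phi\in C_0^\infty(\{\rho_+>0\})$, let $(f_0,f_1)$ be the Cauchy data at $t=0$ of the solution with $\hat u(t,p)=\phi(p)e^{-i(t-T)\sqrt{\rho_+(p)}}$ for $t\geq T$. Up to normalization, the expected number of particles created in this mode is
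\[\mathcal N(\phi)=\int_{\R^n}|E\hat f_0-i\hat f_1|^2\,\frac{dp}{2E}.\]

We ask which backgrounds satisfy $\mathcal N=0$ and, more generally, whether $W$ determines $\mathcal B$. Both questions have a gauge invariance. If $\Psi$ is a diffeomorphism, $\kappa,\chi$ are real functions and
\begin{equation}\label{gauge}
g_2=e^{2\kappa}\Psi^*g_1,\qquad A_2=\Psi^*A_1+d\chi,\qquad q_2=e^{-2\kappa}\Psi^*q_1,
\end{equation}
then $u\mapsto e^{i\chi-(n-1)\kappa/2}\,u\circ\Psi$ maps the solutions for $\mathcal B_1$ onto those for $\mathcal B_2$.

From the physical point of view, this inverse problem is passive. The observer sends no wave and has no access to the past. As in cosmology, only one state is available, and only at the end of its evolution.

\subsection{Existing papers}
Particle creation by an expanding universe was established by Parker \cite{P}, who noticed that it does not occur for conformally invariant fields in Robertson--Walker spacetimes. Vachaspati \cite{Va} called a background \emph{unexciting} if it creates no particles. He excluded homogeneous backgrounds which are unexciting in every mode, and he constructed inhomogeneous ones for general quadratic Hamiltonians. He left open the problem of deciding which of them can come from physical interactions. The link with reflectionless potentials is discussed in \cite{LM}.

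The recovery of a background from the particles or correlations that it produces has been studied in the spatially homogeneous case, where the equation separates into ordinary differential equations. We refer to \cite{HHJ,SF,AS} for cosmology and to \cite{He} for electric fields. In \cite{SAK} a general metric is read from the singularity of the two-point function, which must then be known at the points where the metric is sought.

For classical waves with time-dependent coefficients, the known results use families of probing waves. Stefanov \cite{St} recovered a potential from scattering data. Potentials on a known Lorentzian manifold were recovered under curvature bounds in \cite{AFO}, and in the presence of a foliation by null cones in \cite{FO}. For unknown metrics, Oksanen, Rakesh and Salo proved uniqueness from boundary data when one of the two metrics is equal \cite{ORS1} or close \cite{ORS2} to $\eta$.

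For interacting fields, Coleman \cite{Co} showed that a current whose charge annihilates the vacuum is conserved. Landau and Wichmann \cite{LW} proved translation invariance for internal symmetries which preserve each local algebra.

\subsection{Main results}
Our first result classifies the unexciting backgrounds.

\begin{Thm}\label{t1}
Let $\mathcal B$ be free at late times. The following conditions are equivalent.
\begin{enumerate}
\item[(i)] There is a non-empty open set $O\subset\{\rho_+>0\}$ such that $\mathcal N(\phi)=0$ for all $\phi\in C_0^\infty(O)$.
\item[(ii)] $\mathcal N(\phi)=0$ for all $\phi$.
\item[(iii)] We have $g=e^{2\kappa}\Psi^*\eta$, $A=d\chi$ and $q=m^2e^{-2\kappa}$. Here $\Psi$ is a diffeomorphism of $\R^{1+n}$, $(\Psi,\kappa,\chi)=(\mathrm{id},0,0)$ for $t\ll0$, and $\Psi(t,x)=(ct+s,x+y)$ for $t\gg0$, with $c>0$ and $(s,y)\in\R^{1+n}$.
\end{enumerate}
\end{Thm}

The second one compares two arbitrary backgrounds and uses only distant correlations.

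\begin{Thm}\label{t2}
Let $\mathcal B_1,\mathcal B_2$ be backgrounds, with masses $m_1,m_2$, which agree for $t\geq T$. Assume that, for some $\ell\geq0$,
\begin{equation}\label{far}
W_1(h,h')=W_2(h,h')\quad\text{whenever}\quad\operatorname{dist}(\supp h,\supp h')>\ell.
\end{equation}
Then $m_1=m_2$ and \eqref{gauge} holds on $\R^{1+n}$, with $(\Psi,\kappa,\chi)=(\mathrm{id},0,0)$ for $t\gg0$. For $t\ll0$, $\Psi$ is a translation, $\kappa=0$ and $\chi$ is constant.
\end{Thm}

\begin{cor}\label{cor}
Assume that the potentials have the form $q=m^2+\zeta R_g$, with fixed constants $(m,\zeta)\neq(0,0)$. Then $\kappa=0$ in Theorems \ref{t1} and \ref{t2}. Thus the metric is determined up to isometry, and an unexciting background is flat with $dA=0$.
\end{cor}

Part of this rigidity holds for interacting fields. Let $\mathsf T(t,x)=e^{i(t\mathsf P_0-x\cdot\mathsf P)}$ be a strongly continuous unitary representation of $\R^{1+n}$ with spectrum in $\{|p|\leq p_0\}$, and let $\Omega$ be an invariant unit vector. Let $\mathcal A(x,r)$ be von Neumann algebras attached to the closed balls of $\R^n$. We assume that they increase with the ball, that they commute for disjoint balls, that $\bigcup_r\mathcal A(0,r)\Omega$ is dense, and that
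\[\mathsf T(t,y)\mathcal A(x,r)\mathsf T(t,y)^*\subset\mathcal A(x+y,r+|t|).\]

\begin{Thm}\label{t3}
Let $S$ be a unitary operator with $S\Omega=\Omega$. Assume that there is $R\geq0$ such that $S\mathcal A(x,r)S^*\subset\mathcal A(x,r+R)$ for all $x,r$. Then $S$ commutes with $\mathsf T(X)$ for every $X\in\R^{1+n}$.
\end{Thm}

To our knowledge these statements are new, even for $g=\eta$ and $A=0$ in Theorems \ref{t1} and \ref{t2}. For a perturbation with compact support, the Reeh--Schlieder theorem \cite{RS}, applied in the causal complement, shows that the evolved vacuum determines the scattering operator. Here the perturbation may fill a whole slab, whose causal complement is empty. Some restriction in time is necessary: for $g=\eta$, $A=0$ and $q=m^2+2/\cosh^2t$, the solutions $e^{i(p\cdot x-Et)}(\tanh t+iE)$ show that no particle is created. We prove no stability estimate, and Theorem \ref{t3} gives a conservation law rather than a classification of $S$.

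The main step is an analytic continuation from real to exponentially growing plane waves. The branch points of the initial and of the final frequency can be encircled separately, and this forbids any spread in the transfer of momentum. The use of the branching of $E$ goes back to the anti-locality theorem of \cite{SG}. We then recover the background with geometric optics solutions. Progressing waves with variable delay, combined with energy estimates, come from \cite{KRS,ORS1,ORS2}. First arrival coordinates come from \cite{KLU}, and the identification of points with evaluation functionals comes from \cite{LLS}.

\subsection{Outline}
Section 2 recovers the classical evolution from the vacuum. Section 3 provides solutions which vanish ahead of a front. Theorems \ref{t1}, \ref{t2} and Corollary \ref{cor} are proved in Section 4, and Theorem \ref{t3} in Section 5.

\section{Operators of finite range}

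A linear operator $Z$ on $C^\infty(\R^n;\C^2)$ has \emph{finite range} if there are $R$, $N$ and $C_\alpha$ such that
\begin{equation}\label{fr}
|\partial^\alpha Zf(x)|\leq C_\alpha\|f\|_{C^{N+|\alpha|}(B(x,R))},\qquad x\in\R^n,\ \alpha\in\mathbb N^n.
\end{equation}
These operators form an algebra and are continuous on the Schwartz space $\mathcal S$. By local energy estimates and the Sobolev embedding, $U$ and $U^{-1}$ have finite range.

A \emph{dispersion polynomial} is a real quadratic polynomial $\rho\geq0$ on $\R^n$ with positive definite quadratic part. In this section we put $E=\sqrt\rho$ and
\[\mathcal M=\{(\tau,p)\in\C^{1+n}:\ \tau^2=\rho(p)\},\qquad\widehat{Jf}=(iE^{-1}\hat f_1,-iE\hat f_0).\]
Since $n\geq2$, $E^{-1}$ is locally integrable and $J:\mathcal S\to C^\infty$ is continuous. We also use the column $e(\tau)=(1,-i\tau)^{\top}$ and the row $r(\tau)=(\tau,-i)$, whose kernel is $\C e(\tau)$. The equation $Jf=\pm f$ means $r(\pm E)\hat f=0$.

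\subsection{Analytic continuation on the complex mass shell}

\begin{lem}\label{l1}
Let $\rho,\rho'$ be dispersion polynomials, $\epsilon\in\{1,-1\}$, and $O\subset\{\rho>0\}$ a non-empty open set. Let $Z\neq0$ have finite range. Assume that $J'Zf=\epsilon Zf$ whenever $\hat f=\phi\,e(\epsilon E)$ with $\phi\in C_0^\infty(O)$. Then $\rho'(\cdot+b)=c^2\rho$ for a unique pair $b\in\R^n$, $c>0$, and
\begin{equation}\label{mult}
Z\big(e^{ip\cdot x}e(\tau)\big)=z(\tau,p)\,e^{i(p+b)\cdot x}e(c\tau),\qquad(\tau,p)\in\mathcal M,
\end{equation}
where $z=\alpha(p)+\tau\beta(p)$ with $\alpha,\beta$ entire.
\end{lem}

\begin{proof}
Define the matrix $\sigma$ by $\sigma(x,p)w=e^{-ip\cdot x}Z(e^{ip\cdot x}w)$ for $w\in\C^2$, $p\in\C^n$. By \eqref{fr} it is entire in $p$ and
\begin{equation}\label{sym}
|\sigma(x,p)|\leq C(1+|p|)^Ne^{R|\im p|}.
\end{equation}
Hence its Fourier transform $\hat\sigma(\xi,p)$ in $x$ is an entire function of $p$ with values in $\mathcal S'$. Let $\phi$ run through an approximation of the Dirac mass at $p\in O$. Then $Zf$ converges boundedly and pointwise, and we obtain
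\begin{equation}\label{rel}
r\big(\epsilon E'(p+\xi)\big)\,\hat\sigma(\xi,p)\,e\big(\epsilon E(p)\big)=0\quad\text{on }\{\xi:\ \rho'(p+\xi)>0\}.
\end{equation}

Fix $\xi_0\in\R^n$ such that $\rho$ and $\tilde\rho=\rho'(\cdot+\xi_0)$ are not proportional, and fix $p_0\in O$ with $\tilde\rho(p_0)>0$. Neither polynomial has a repeated factor, since their quadratic parts have rank $n\geq2$. As they have the same degree, each has a simple complex zero at which the other does not vanish. The set $\{\rho\tilde\rho\neq0\}\subset\C^n$ is connected. It therefore contains loops based at $p_0$ which change the sign of either one of $\sqrt\rho$, $\sqrt{\tilde\rho}$ and keep the other.

For $\xi$ near $\xi_0$, the function $E'(p+\xi)$ continues along these loops, holomorphically in $p$ and smoothly in $\xi$. Pair \eqref{rel} with a test function supported near $\xi_0$ and continue in $p$. We find that \eqref{rel} holds near $(\xi_0,p_0)$ with all four choices of signs. The rows $r(\pm E')$ are independent, and so are the columns $e(\pm E)$. Thus $\hat\sigma(\cdot,p)=0$ near $\xi_0$, first for $p$ near $p_0$ and then for all $p$.

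Proportional dispersion polynomials have the same minimum point, so at most one value $\xi_0=b$ escapes this argument. Such a value exists because $Z\neq0$. Then $\hat\sigma(\cdot,p)$ is supported at $b$, and \eqref{sym} gives $\sigma(x,p)=e^{ib\cdot x}\sigma_0(p)$. Now \eqref{rel} says that $r(c\tau)\sigma_0(p)e(\tau)=0$ for $\tau=\epsilon E(p)$, $p\in O$. By continuation, including a loop around a simple zero of $\rho$, this holds on all of $\mathcal M$. This is \eqref{mult}, with $z$ the first component of $\sigma_0(p)e(\tau)$.
\end{proof}

\begin{lem}\label{l2}
Let $Z$ satisfy the conclusion of Lemma \ref{l1}, and assume that $Z$ and $Z^{-1}$ have finite range. Then there are $z_0\neq0$ and $(s,y)\in\R^{1+n}$ such that, for every smooth solution of $\partial_t^2v+\rho(D_x)v=0$, $Z$ maps the Cauchy data of $v$ at $t=0$ to those of $z_0e^{ib\cdot x}v(ct+s,x+y)$.
\end{lem}

\begin{proof}
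Applying \eqref{fr} for $Z$ and $Z^{-1}$ to \eqref{mult} at $x=0$, we get, with new constants,
\begin{equation}\label{zb}
|z|+|z|^{-1}\leq C(1+|p|)^Ne^{R|\im p|}\quad\text{on }\mathcal M.
\end{equation}
The set $\mathcal M$ is simply connected: it is a cone if $\min\rho=0$, and otherwise it is homotopy equivalent to $\mathbb S^n$. So $z=e^w$ with $w$ continuous. For $\tau^2=\rho(p)\neq0$ put
\[w_0(p)=\frac{w(\tau,p)+w(-\tau,p)}2,\qquad w_1(p)=\frac{w(\tau,p)-w(-\tau,p)}{2\tau}.\]
These functions are holomorphic on $\{\rho\neq0\}$. Near a zero of $\rho$ we have $\alpha\neq0$, and $2\tau w_1$ is the principal logarithm of $(\alpha+\tau\beta)/(\alpha-\tau\beta)$. Hence $w_0,w_1$ are locally bounded, and so entire.

By \eqref{zb}, $\re w_0$ and $\re(\tau w_1)$ are $O(1+|p|)$. Thus $w_0$ is affine. On a complex line $p=\lambda\theta$ on which $\rho$ has degree two, $\tau$ has a holomorphic branch for large $|\lambda|$, with $|\tau|\asymp|\lambda|$. The entire part of the Laurent series of $\tau w_1$ has real part $O(|\lambda|)$, so it is affine. Therefore $w_1$ is bounded on the line and equals $w_1(0)$ there. Such lines are dense, so $w_1$ is constant.

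We have shown that $z=z_0e^{i(p\cdot y-\tau s)}$ with $s,y$ complex. Using \eqref{zb} for real $p$ and $\tau=\pm E(p)$, we see that $s,y$ are real. This proves the claim for plane waves, whose Cauchy data span a dense subspace of $C^\infty(\R^n;\C^2)$.
\end{proof}

\subsection{Recovery of the classical evolution}

\begin{prop}\label{p1}
\emph{(a)} Assume condition \emph{(i)} of Theorem \ref{t1}. There are $z_0\neq0$, $c>0$ and real $b,s,y$, with $\rho_+(p+b)=c^2(|p|^2+m^2)$, such that the following holds. If a smooth solution $u$ of \eqref{eq} agrees for $t\leq0$ with a solution $v$ of $(\partial_t^2-\Delta+m^2)v=0$, then
\[u(t,x)=z_0e^{ib\cdot x}v(ct+s,x+y),\qquad t\geq T.\]

\emph{(b)} Under the assumptions of Theorem \ref{t2}, $m_1=m_2$ and there are $z_0\neq0$ and real $s,y$ such that the following holds. If smooth solutions of $P_ju_j=0$, $j=1,2$, agree for $t\geq T$, then $u_2(t,x)=z_0u_1(t+s,x+y)$ for $t\leq-|s|$.
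\end{prop}

\begin{proof}
For (a), apply Lemmas \ref{l1} and \ref{l2} to $Z=U^{-1}$, with $\epsilon=1$, $\rho=\rho_+$ and $\rho'=|p|^2+m^2$, and invert the resulting formula.

For (b), let $Z=U_1^{-1}U_2$, let $J_j$ be associated to $|p|^2+m_j^2$, and set $\mathcal Q(f,f')=i\int(\bar f_0f_1'-\bar f_1f_0')\,dx$. The charge is conserved and the backgrounds agree at $t=T$. Hence $\mathcal Q(Zf,Zf')=\mathcal Q(f,f')$ for $f\in C_0^\infty$ and $f'\in C^\infty$. Moreover, \eqref{W} reads
\[2W_j(U_jf,U_jf')=\mathcal Q(f,f')+\mathcal Q(f,J_jf').\]
Put $Z'=J_1Z-ZJ_2$. By \eqref{far}, $\mathcal Q(Zf,Z'f')=0$ for test functions $f,f'$ whose supports are far enough apart. As $Z^{-1}$ has finite range, $Z'f'$ is supported within a fixed distance of $\supp f'$. We also have $\|J_jf\|_{C^k(\R^n)}\leq C_k\|f\|_{C^{k+n+2}}$, uniformly for $f$ supported in balls of a fixed radius. Using translates of one cut-off function, we conclude that $Z'$ extends to an operator of finite range. By density it still equals $J_1Z-ZJ_2$ on $\mathcal S$.

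Let $Z_\epsilon=Z+\epsilon Z'/2$. If $f\in\mathcal S$ and $J_2f=\epsilon f$, then $Z_\epsilon f=\frac12(1+\epsilon J_1)Zf$, so that $J_1Z_\epsilon f=\epsilon Z_\epsilon f$. Lemma \ref{l1} applies to each non-zero $Z_\epsilon$, and at least one is non-zero. This gives $b=0$, $c=1$ and $m_1=m_2$. It also gives \eqref{mult} for $Z=(Z_1+Z_{-1})/2$, and Lemma \ref{l2} concludes the proof.
\end{proof}

\section{Geometric optics solutions vanishing ahead of a front}

In this section $L$ is an operator with smooth coefficients on $\R^{1+n}$, with principal part $-g^{\mu\nu}\partial_\mu\partial_\nu$ for a Lorentzian metric $g$ and with complex lower order terms. We assume that $dt$ is timelike, that causal vectors satisfy $|\dot x|\leq C_0|\dot t|$, and that $L=\partial_t^2-\Delta+m^2$ for $t\leq1$. Then $g$ is globally hyperbolic and the level sets of $t$ are Cauchy surfaces. Caustics are allowed. We put $M=\{t>0\}$.

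\subsection{First arrival functions}
For $X\in M$, let $K(X)$ be the compact set of $x\in\R^n$ such that $(0,x)$ lies in the causal past of $X$. Set
\[H(X,\omega)=\max_{x\in K(X)}x\cdot\omega,\qquad\omega\in\R^n\setminus\{0\}.\]
This function is convex in $\omega$ and non-decreasing along future causal curves. It equals $x\cdot\omega+t|\omega|$ for $t\leq1$.

Let $\lambda(t,x,\xi)$ be the larger number such that $\lambda\,dt+\xi\cdot dx$ is null. Let $\Theta_t$ be the Hamiltonian flow of $-\lambda$ from time $0$ to time $t$, and let $F_t(x,\omega)$ be its position component. The curve $t\mapsto(t,F_t(x,\omega))$ is the light ray from $(0,x)$ with initial velocity $(1,-\omega/|\omega|)$.

\begin{lem}\label{l3}
\emph{(a)} If $x$ realizes the maximum $H(X,\omega)$, the ray $(t,F_t(x,\omega))$ passes through $X$.

\emph{(b)} Let $X_0=(t_0,x_0)\in M$. Almost every $\omega_*$ is \emph{regular} for $X_0$, in the following sense. The gradient $x_*=\nabla_\omega H(X_0,\omega_*)$ exists. For small $\delta>0$ and $\omega$ near $\omega_*$, the map $(t,x)\mapsto(t,F_t(x,\omega))$ is a diffeomorphism of $[0,t_0+\delta]\times B(x_*,\delta)$ onto a tube. The function defined on this tube by
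\[\varphi(t,F_t(x,\omega),\omega)=x\cdot\omega\]
is smooth, has null differential in $X$, and satisfies $\varphi\leq H$, with equality near $(X_0,\omega_*)$. Finally, $\omega\mapsto d_X\varphi(X_0,\omega)$ is a local diffeomorphism into the null cone.
\end{lem}

\begin{proof}
(a) Let $\Pi=\{(0,x'):\ x'\cdot\omega=H(X,\omega)\}$. No timelike curve joins $\Pi$ to $X$, because its initial point would be interior to $K(X)$. We use \cite[Theorem 10.51]{ON}: a causal curve from a spacelike submanifold to a point can be deformed into a timelike one, unless it is a normal null geodesic without focal points before its endpoint. A causal curve from $(0,x)$ to $X$ is therefore such a geodesic, with initial velocity $(1,\pm\omega/|\omega|)$. With the sign $+$, we would have $H=x\cdot\omega+2t|\omega|>H(X,\omega)$ along it for small $t>0$, contrary to monotonicity.

(b) By convexity and Sard's theorem, almost every $\omega_*$ is a point of differentiability of $H(X_0,\cdot)$ and a regular value of the map which sends $\xi$ to the momentum component of $\Theta_{t_0}^{-1}(x_0,\xi)$. The maximizer is then unique and equal to $x_*$.

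Suppose that $\partial_xF_t(x_*,\omega_*)w=0$, with $w\neq0$ and $0<t\leq t_0$. If $t=t_0$, then $d\Theta_{t_0}(w,0)=(0,w')$ with $w'\neq0$, contrary to the choice of a regular value. If $t<t_0$, conservation of the form $\xi\cdot dx$ gives $\omega_*\cdot w=0$. So $w$ is tangent to $\Pi$ and defines a focal point before $X_0$, which was excluded in (a).

The inverse function theorem now provides the tube. By Hamilton--Jacobi theory, $\varphi$ solves the eikonal equation and $\nabla_\omega\varphi(t,\cdot,\omega)$ is the inverse of $F_t(\cdot,\omega)$. Thus $\partial_x\partial_\omega\varphi$ is invertible, which gives the last assertion. Clearly $\varphi\leq H$.

Let $(X_k,\omega_k)\to(X_0,\omega_*)$, with maximizers $x_k$. By (a), any limit point $x$ of $(x_k)$ belongs to $K(X_0)$. Since $\varphi\leq H$, it satisfies $x\cdot\omega_*\geq x_*\cdot\omega_*$. Hence $x_k\to x_*$, and $H(X_k,\omega_k)=\varphi(X_k,\omega_k)$ for large $k$.
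\end{proof}

\subsection{Construction of geometric optics solutions}

\begin{lem}\label{l4}
Let $\omega_*$ be regular for $X_0$, let $\omega$ be close to $\omega_*$, and put $\varphi=\varphi(\cdot,\omega)$. There are solutions of $Lu_s=0$, $s\in\R$, with Cauchy data at $t=0$ supported in $\{x\cdot\omega\geq s\}$, such that
\[u_s(X)=V(s,X)\mathbf 1_{\{\varphi(X)>s\}}\quad\text{near }X_0,\]
where $V$ is smooth and $V(\varphi(X_0),X_0)\neq0$. The averages $\int\phi(s)u_s\,ds$, $\phi\in C_0^\infty(\R)$, are smooth. For two operators and two points with the same $\omega_*$ and $x_*$, the two families can be given the same Cauchy data.
\end{lem}

\begin{proof}
In the tube, $L(af(\varphi))=(La)f(\varphi)+(\mathcal Da)f'(\varphi)$, where $\mathcal D$ is a transport operator along the rays. Fix $\vartheta\in C_0^\infty(B(x_*,\delta))$ equal to $1$ near $x_*$, and solve
\[\mathcal Da_0=0,\quad a_0|_{t=0}=\vartheta,\qquad\mathcal Da_k=-La_{k-1},\quad a_k|_{t=0}=0\quad(k\geq1).\]
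Borel's lemma gives a smooth function $V^0(s,X)$, supported on the rays issued from $\supp\vartheta$, with Taylor series $\sum a_k(\varphi-s)^k/k!$ at $s=\varphi$. Then $L(V^0\mathbf 1_{\{\varphi>s\}})$ is smooth in $(s,X)$ and vanishes where $H(\cdot,\omega)<s$.

Let $V^1$ solve $LV^1=L(V^0\mathbf 1_{\{\varphi>s\}})$ for $0\leq t\leq t_0+\delta$, with zero Cauchy data. It is smooth in $(s,X)$. By finite speed of propagation and monotonicity of $H$, it vanishes where $H(\cdot,\omega)<s$. Take $u_s=V^0\mathbf 1_{\{\varphi>s\}}-V^1$, continued as a solution to all times. Since $\varphi=H(\cdot,\omega)$ near $X_0$, the claim holds with $V=V^0-V^1$, which equals $a_0\neq0$ on the front.

For two operators, use the same $\vartheta$ and the same cut-offs in Borel's lemma. Then the two functions $V^0$ agree near $t=0$.
\end{proof}

For $X\in M$, let $\mathcal E(X)$ be the functional which maps the Cauchy data at $t=0$ of a smooth solution $u$ to $u(X)$. It is a non-zero distribution supported in $K(X)$, and it is weakly continuous in $X$.

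\begin{lem}\label{l5}
We have $H(X,\omega)=\max\{x\cdot\omega:\ x\in\supp\mathcal E(X)\}$. Moreover, if $\mathcal E(X)$ and $\mathcal E(X')$ are proportional, then $X=X'$.
\end{lem}

\begin{proof}
Let $\omega$ be regular for $X$, and let $\phi\geq0$ be a non-zero test function supported in $(H(X,\omega)-\varepsilon,H(X,\omega))$. For small $\varepsilon$, the solution $\int\phi(s)u_s\,ds$ does not vanish at $X$. Its data are supported in $\{x\cdot\omega\geq H(X,\omega)-\varepsilon\}$. This proves the formula for almost every $\omega$, and by continuity for all $\omega$.

If $\mathcal E(X)$ and $\mathcal E(X')$ are proportional, then $H(X,\cdot)=H(X',\cdot)$. Assume that $t(X)\leq t(X')$ and let $\omega_*$ be regular for $X$. For $\omega$ near $\omega_*$, both maxima are attained at $\nabla_\omega H(X,\omega)$. By Lemma \ref{l3}(a), the corresponding ray $\gamma_\omega$ passes through $X$ and $X'$. Take $\omega$ not parallel to $\omega_*$. The null tangents of $\gamma_\omega$ and $\gamma_{\omega_*}$ at $X$ are then not parallel, hence not orthogonal. So $H(\cdot,\omega_*)$ has non-zero derivative along $\gamma_\omega$ at $X$. By monotonicity, $H(X,\omega_*)=H(X',\omega_*)$ forces $X'=X$.
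\end{proof}

\section{Recovery of the background}

\subsection{Uniqueness from the classical evolution}

\begin{prop}\label{p2}
Let $L_1,L_2$ be as in Section 3, and equal for $t\notin(1,T')$. Assume that smooth solutions with the same Cauchy data at $t=0$ agree for $t\geq T'$. Then there are a diffeomorphism $\Psi$ of $\R^{1+n}$ and smooth non-vanishing functions $a,\tilde a$, with $(\Psi,a,\tilde a)=(\mathrm{id},1,1)$ for $t\notin(1,T')$, such that
\begin{equation}\label{conj}
L_2(a\,u\circ\Psi)=\tilde a\,(L_1u)\circ\Psi,\qquad u\in C^\infty(\R^{1+n}).
\end{equation}
\end{prop}

\begin{proof}
Let $\mathcal W$ be the open set of points of $M$ near which there are a local diffeomorphism $\Psi$ into $M$ and smooth non-vanishing $a,\tilde a$ satisfying \eqref{conj} and $\mathcal E_2=a\,\mathcal E_1\circ\Psi$. By Lemma \ref{l5}, these objects are unique, $\Psi$ is injective on $\mathcal W$, and
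\begin{equation}\label{HH}
H_2(Y,\cdot)=H_1(\Psi(Y),\cdot),\qquad Y\in\mathcal W.
\end{equation}
Outside the slab $\{1<t<T'\}$ we have $\mathcal E_1=\mathcal E_2$. Hence $\mathcal W$ contains $\{0<t<1\}\cup\{t>T'\}$, and $\Psi(Y)=Y$ as soon as $Y$ or $\Psi(Y)$ lies outside the slab. Otherwise $K_2(Y)$ meets $K_1(\Psi(Y))$, so $\Psi-\mathrm{id}$ is bounded. If $\mathcal W=M$, then $\Psi$, extended by the identity, is a proper injective local diffeomorphism, and the proposition follows.

Assume that $\mathcal W\neq M$. For small $\varepsilon>0$, the function $\psi=t-\varepsilon(1+|x|^2)^{1/2}$ has timelike differential for $g_2$. It attains its maximum over $M\setminus\mathcal W$ at a point $Y_0$, and near $Y_0$ we have $\{\psi>\psi(Y_0)\}\subset\mathcal W$. We will show that $Y_0\in\mathcal W$.

\emph{Step 1: common coordinates.} As $Y\to Y_0$ in $\mathcal W$, every limit point $X_0$ of $\Psi(Y)$ has $\mathcal E_1(X_0)$ proportional to $\mathcal E_2(Y_0)$. By Lemma \ref{l5}, $X_0$ is unique and $H_1(X_0,\cdot)=H_2(Y_0,\cdot)$. Fix $\omega_*$ regular for both points.

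An open piece of a null cone lies in no hyperplane, and a quadratic form vanishing on it is a multiple of the dual metric. By Lemma \ref{l3}, we can thus choose $\omega_0,\dots,\omega_N$ close to $\omega_*$ so that the functions $\varphi_{j,k}=H_j(\cdot,\omega_k)$ have two properties:
\begin{itemize}
\item $\varphi_{j,0},\dots,\varphi_{j,n}$ are coordinates near $X_0$ for $j=1$, and near $Y_0$ for $j=2$;
\item the only quadratic forms vanishing on all $d\varphi_{1,k}(X_0)$ are the multiples of $g_1^{-1}(X_0)$.
\end{itemize}
We identify neighborhoods of $X_0$ and $Y_0$ through these coordinates. By \eqref{HH}, this identification equals $\Psi$ on $\mathcal W$ near $Y_0$. The functions $\theta_k=\varphi_{1,k}-\varphi_{2,k}$ vanish on $\mathcal W$, and vanish identically for $k\leq n$. In particular $d\theta_k(Y_0)=0$, so the two metrics are proportional at $Y_0$.

Choose smooth solutions $e_1,e_2$ with the same Cauchy data and $e_2(Y_0)\neq0$. Then $e_1(X_0)\neq0$. Multiplying $e_j^{-1}L_je_j$ by a real non-vanishing function, we obtain operators without term of order zero,
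\[\mathcal L_j=G_j^{\mu\nu}\partial_\mu\partial_\nu+B_j^\mu\partial_\mu,\qquad G_j(d\psi,d\psi)=1.\]
Take coordinates $y=(y_0,y')$ centered at $Y_0$, with $y_0=\psi-\psi(Y_0)$ and $G_1(0)=G_2(0)=\operatorname{diag}(1,-1,\dots,-1)$. Set
\[D=\{|y_0|\leq\delta,\ |y'|\leq2(y_0+2\delta)\},\qquad D_r=D\cap\{y_0=r\}.\]
For small $\delta$, we have $D_\delta\subset\mathcal W$ and the lateral boundary of $D$ is spacelike for both operators. So $D$ lies in the past domain of dependence of $D_\delta$.

\emph{Step 2: extension across the fronts.} Apply Lemma \ref{l4} to $L_1,L_2$ and $\omega_k$, with equal Cauchy data, and call the amplitudes $V_{j,k}$. Using the averages in $s$ and the definition of $\mathcal W$, we get $V_{1,k}/e_1=V_{2,k}/e_2$ on $\mathcal W\cap\{\varphi_{2,k}>s\}$.

For $j=1,2$, let $v_{j,k}(s,\cdot)$ solve $\mathcal L_jv_{j,k}=0$ in $D$, with the Cauchy data of $V_{2,k}(s,\cdot)/e_2$ on $D_\delta$. It is smooth in $(s,y)$. Future causal curves of $G_j$ in $D$ do not leave $\{\varphi_{j,k}>s\}$. Hence, by finite speed of propagation, $v_{j,k}=V_{j,k}/e_j$ on this set. Therefore $\mathcal L_j(v_{j,k}\mathbf 1_{\{\varphi_{j,k}>s\}})=0$, and the coefficient of the Dirac mass on the front gives
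\begin{equation}\label{jump}
\mathcal L_j\varphi_{j,k}=-\frac{2G_j(d\varphi_{j,k},d_yv_{j,k})}{v_{j,k}}\bigg|_{s=\varphi_{j,k}(y)}.
\end{equation}
For small $\delta$ the denominator does not vanish on $D$.

\emph{Step 3: a closed system.} Let $w_k=v_{1,k}-v_{2,k}$, and let $I$ be a compact interval containing all the sets $\varphi_{j,k}(D)$. With $|w|_1=|w|+|\nabla_yw|$, define $\mathcal R\geq0$ by
\[\mathcal R(y)^2=\sum_{k=0}^N\Big(|\theta_k|_1^2+\int_I\big(|w_k|_1^2+|\partial_sw_k|_1^2\big)ds\Big).\]
The Sobolev inequality in $s$ gives $\sup_I|w_k|_1\leq C\mathcal R$. The eikonal equations and the normalization give
\[|(G_1-G_2)(d\varphi_{1,k},d\varphi_{1,k})|\leq C|\nabla\theta_k|,\qquad(G_1-G_2)(d\psi,d\psi)=0.\]
By the choice of the $\omega_k$, it follows that $|G_1-G_2|\leq C\mathcal R$ on $D$ for small $\delta$. Subtracting the identities \eqref{jump}, we then obtain
\[|\mathcal L_1\varphi_{1,k}-\mathcal L_2\varphi_{2,k}|\leq C\mathcal R,\qquad0\leq k\leq N.\]
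For $k\leq n$ the functions $\varphi_{1,k}=\varphi_{2,k}$ are coordinates, so $|B_1-B_2|\leq C\mathcal R$. Now
\[\mathcal L_1\theta_k=(\mathcal L_1\varphi_{1,k}-\mathcal L_2\varphi_{2,k})+(\mathcal L_2-\mathcal L_1)\varphi_{2,k},\qquad\mathcal L_1w_k=(\mathcal L_2-\mathcal L_1)v_{2,k}.\]
Consequently
\[|\mathcal L_1\theta_k|+|\mathcal L_1w_k|+|\mathcal L_1\partial_sw_k|\leq C\mathcal R\quad\text{on }I\times D.\]
The functions $\theta_k$, $w_k$, $\partial_sw_k$ have zero Cauchy data on $D_\delta$. The energy inequality, integrated over $s\in I$, yields
\[\int_{D_r}\mathcal R^2\,dy'\leq C\int_r^\delta\int_{D_{r'}}\mathcal R^2\,dy'dr',\qquad|r|\leq\delta.\]
By Gronwall's lemma $\mathcal R=0$, so $\mathcal L_1=\mathcal L_2$ on $D$.

Finally, let $u_1,u_2$ be smooth solutions with the same data at $t=0$. Then $u_1/e_1=u_2/e_2$ near $D_\delta$, and hence on $D$. Thus $Y_0\in\mathcal W$, with $a=e_2/e_1$. This contradiction ends the proof.
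\end{proof}

\subsection{Proof of Theorems \ref{t1} and \ref{t2}}
In Theorem \ref{t1}, (ii) clearly implies (i). Under (iii), $\kappa$ is constant and $\chi$ is affine in $x$ and independent of $t$ for $t\gg0$. So a solution which equals a free wave $v$ in the past equals $Ce^{iA_+\cdot x}v(ct+s,x+y)$ in the far future. The sign of the frequency is preserved, which gives (ii).

We treat together the implication (i)$\Rightarrow$(iii), with $\mathcal B_1=(\eta,0,m^2)$ and $\mathcal B_2=\mathcal B$, and Theorem \ref{t2}. In both cases Proposition \ref{p1} gives a bijection between smooth solutions such that $u_2=a_\pm u_1\circ\Psi_\pm$ for $\pm t\gg0$, where
\[\Psi_\pm(t,x)=(c_\pm t+s_\pm,x+y_\pm),\qquad a_\pm=z_\pm e^{ib_\pm\cdot x}.\]
At one of the two ends, $(\Psi_\pm,a_\pm)=(\mathrm{id},1)$. For $\pm t\gg0$ and all smooth $u$, we also have $P_2(a_\pm u\circ\Psi_\pm)=k_\pm a_\pm(P_1u)\circ\Psi_\pm$, with constants $k_\pm>0$.

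Choose a diffeomorphism $\Psi_0(t,x)=(\theta(t),x+y(t))$ and smooth functions $a_0\neq0$, $k_0>0$ which equal $\Psi_\pm$, $a_\pm$, $k_\pm$ for $\pm t\gg0$. Define $L_1$ by $L_1(a_0u\circ\Psi_0)=k_0a_0(P_1u)\circ\Psi_0$. After a shift in time, Proposition \ref{p2} applies to $L_1$ and $L_2=P_2$. By composition we obtain
\[P_2(a\,u\circ\Psi)=\tilde a\,(P_1u)\circ\Psi,\qquad(\Psi,a)=(\Psi_\pm,a_\pm)\ \text{ for }\pm t\gg0.\]

The principal symbols give $g_2=e^{2\kappa}\Psi^*g_1$, with $e^{-2\kappa}=\tilde a/a$. Put $a'=ae^{(n-1)\kappa/2}$. By conformal covariance, $a'^{-1}P_2a'$ is the operator \eqref{eq} for $(g_2,\Psi^*A_1,e^{-2\kappa}\Psi^*q_1)$. The first order terms give $da'/a'=i(A_2-\Psi^*A_1)$. Thus $|a'|$ is constant. As $a'=1$ at one end, we can write $a'=e^{i\chi}$ with $\chi$ real and zero at that end. The terms of order zero give the last identity in \eqref{gauge}. The stated behavior of $\Psi,\kappa,\chi$ follows from that of $\Psi_\pm,a_\pm$.\qed

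\medskip
\noindent\textbf{Proof of Corollary \ref{cor}.} By the conformal transformation law of the scalar curvature, the identity $e^{2\kappa}q_2=\Psi^*q_1$ becomes
\[m^2(e^{2\kappa}-1)=\zeta\big(2n\nabla^\mu\nabla_\mu\kappa+n(n-1)\nabla^\mu\kappa\nabla_\mu\kappa\big)\]
in the metric $\Psi^*g_1$. If $\zeta=0$, then $m>0$ and $\kappa=0$. Otherwise this is a semilinear wave equation whose solution vanishes near a Cauchy surface, and again $\kappa=0$.\qed

\section{Interacting fields}

This section contains the proof of Theorem \ref{t3}. We need two classical facts on a function $F(\alpha,\beta)$ which is bounded and continuous on $\{\im\alpha\geq0,\ \im\beta\geq0\}$ and holomorphic in the interior.

\begin{enumerate}
\item[(F1)] If $F$ is real on a neighborhood in $\R^2$ of the diagonal of $[0,1]^2$, then it is real on $[0,1]^2$.
\item[(F2)] If $F$ is real on $\{\alpha>0>\beta\}$ and $\mu,\nu>0$, then $z\mapsto F(\mu z,-\nu z)$ extends holomorphically from $(0,\infty)$ to $\{\re z>0\}$, with the same bound as $F$.
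\end{enumerate}
The first is the double cone theorem \cite{Bo,Vl} in light cone coordinates. For the second, use the variables $\log\alpha$ and $\log(-\beta)$. Then $F$ and its Schwarz reflection are holomorphic in the tubes over $\pm\big((0,\pi)\times(-\pi,0)\big)$. The edge-of-the-wedge theorem joins them in the tube over a small disc. Bochner's tube theorem \cite{Vl} extends the result, with the same bound, to the tube over the convex hull. This hull contains $(\theta,\theta)$ for $|\theta|<\pi/2$.

\medskip
\noindent\textbf{Proof of Theorem \ref{t3}.} It suffices to treat translations in the $(t,x_1)$-plane, since the other coordinates play the same role. In this plane we write $X=(t,x)$ and $Y=(s,y)$. Fix self-adjoint $\mathsf A,\mathsf B\in\mathcal A(0,r)$ and set
\[k(X,Y)=\langle\mathsf A\Omega,\mathsf T(-X)S\mathsf T(Y)\mathsf B\Omega\rangle.\]
This is the vacuum expectation of the product of the self-adjoint operators $\mathsf T(X)\mathsf A\mathsf T(-X)$ and $S\mathsf T(Y)\mathsf B\mathsf T(-Y)S^*$. With $d=2r+R$, they commute on the open convex set
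\[\mathcal G=\{x-y>|t|+|s|+d\},\]
so $k$ is real on $\mathcal G$. Put $n_\pm=(1,\pm1)$. By the spectrum condition, $\mathsf T(\alpha n_++\beta n_-)$ extends to a strongly continuous family of contractions for $\im\alpha,\im\beta\geq0$, holomorphic in the interior.

We first claim that
\begin{equation}\label{real}
k(X,Y)\in\R\quad\text{whenever}\quad x-y>|t-s|+d.
\end{equation}
Take $\lambda>|t|+|s|$ and set $\Xi=\lambda(\alpha-1)n_++\lambda\beta n_-$. The function $F(\alpha,\beta)=k(X-\Xi,Y+\Xi)$ is of the type considered above. At $\alpha=\beta=0$ and $\alpha=\beta=1$, the condition $(X-\Xi,Y+\Xi)\in\mathcal G$ reads $x-y>t-s+d$ and $x-y>s-t+d$, respectively. Both hold. By convexity of $\mathcal G$, (F1) applies, and $k(X,Y)=F(1,0)$ is real.

Fix a spacelike vector $e=(e_0,1)$, $|e_0|<1$, and put $z_0=d/(1-|e_0|)$. By \eqref{real} and (F2), for each $b\in\R$ the functions
\[z\mapsto k((b+z)e,be),\qquad z\mapsto k(be,(b-z)e)\]
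extend holomorphically to $\{\re z>z_0\}$, where they are bounded by $\|\mathsf A\|\|\mathsf B\|$. By Vitali's theorem the extensions are continuous in $b$.

Let $\phi$ have Fourier transform in $C_0^\infty(0,\infty)$ or in $C_0^\infty(-\infty,0)$. For real $z>z_0$,
\[f(z):=\int_\R\phi(b)\,k((b+z)e,be)\,db=\int_\R\phi(b-z)\,k(be,(b-z)e)\,db.\]
Both integrals are holomorphic on $\{\re z>z_0\}$, so they agree there. The first one is bounded. The second one decays exponentially as $\im z$ tends to one of $\pm\infty$, because $\int|\phi(b-z)|\,db$ does. For a non-zero bounded holomorphic function on a half-plane, $\log|f|/(1+|z|^2)$ is integrable on vertical lines. Hence $f=0$.

Let $S_\phi=\int\phi(b)\mathsf T(-be)S\mathsf T(be)\,db$. We have shown that $\langle\mathsf T(ze)\mathsf A\Omega,S_\phi\mathsf B\Omega\rangle=0$ for $z>z_0$. Apply this to the small translates of $\mathsf A$, which lie in $\mathcal A(0,r+1)$. It follows that $X\mapsto\langle\mathsf T(X)\mathsf A\Omega,S_\phi\mathsf B\Omega\rangle$ vanishes on an open subset of the plane. It is the boundary value of a function holomorphic in a tube, so it vanishes identically. Taking $X=0$ and using density, we get $S_\phi=0$.

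Thus every matrix element of $b\mapsto\mathsf T(-be)S\mathsf T(be)$ is a bounded function whose Fourier transform is supported at $0$. It is therefore constant. Since the vectors $e$ span the plane, the theorem follows.\qed

\begin{thebibliography}{99}
\bibitem{AS} Y. A. Ageeva and M. A. Stepanov, \emph{Cosmological spectroscopy: from KdV invariants to universal bounds on graviton production}, arXiv:2612.00124.
\bibitem{AFO} S. Alexakis, A. Feizmohammadi and L. Oksanen, \emph{Lorentzian Calder\'on problem under curvature bounds}, Invent. Math. 229 (2022), 87--138.
\bibitem{Bo} H.-J. Borchers, \emph{\"Uber die Vollst\"andigkeit lorentzinvarianter Felder in einer zeitartigen R\"ohre}, Nuovo Cimento 19 (1961), 787--793.
\bibitem{Co} S. Coleman, \emph{The invariance of the vacuum is the invariance of the world}, J. Math. Phys. 7 (1966), 787.
\bibitem{FO} S. Filippas and L. Oksanen, \emph{Stability for a formally determined Lorentzian inverse problem}, arXiv:2610.10413.
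\bibitem{HHJ} S. Habib, K. Heitmann and G. Jungman, \emph{Inverse-scattering theory and the density perturbations from inflation}, arXiv:astro-ph/0409599.
\bibitem{He} F. Hebenstreit, \emph{The inverse problem for Schwinger pair production}, arXiv:1509.08693.
\bibitem{KRS} V. P. Krishnan, Rakesh and S. Senapati, \emph{Stability for a formally determined inverse problem for a hyperbolic PDE with space and time dependent coefficients}, SIAM J. Math. Anal. 53 (2021), 6822--6846.
\bibitem{KLU} Y. Kurylev, M. Lassas and G. Uhlmann, \emph{Inverse problems for Lorentzian manifolds and non-linear hyperbolic equations}, Invent. Math. 212 (2018), 781--857.
\bibitem{LW} L. J. Landau and E. H. Wichmann, \emph{On the translation invariance of local internal symmetries}, J. Math. Phys. 11 (1970), 306--311.
\bibitem{LLS} M. Lassas, T. Liimatainen and M. Salo, \emph{The Poisson embedding approach to the Calder\'on problem}, Math. Ann. 377 (2020), 19--67.
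\bibitem{LM} F. C. Lombardo and F. D. Mazzitelli, \emph{Shortcuts to adiabaticity, unexciting backgrounds, and reflectionless potentials}, arXiv:2601.11256.
\bibitem{ORS1} L. Oksanen, Rakesh and M. Salo, \emph{Rigidity in the Lorentzian Calder\'on problem with formally determined data}, arXiv:2409.18604.
\bibitem{ORS2} L. Oksanen, Rakesh and M. Salo, \emph{Semiglobal uniqueness for the Lorentzian Calder\'on problem}, arXiv:2608.13116.
\bibitem{ON} B. O'Neill, \emph{Semi-Riemannian Geometry}, Academic Press, 1983.
\bibitem{P} L. Parker, \emph{Quantized fields and particle creation in expanding universes I}, Phys. Rev. 183 (1969), 1057--1068.
\bibitem{RS} H. Reeh and S. Schlieder, \emph{Bemerkungen zur Unit\"ar\"aquivalenz von Lorentzinvarianten Feldern}, Nuovo Cimento 22 (1961), 1051--1068.
\bibitem{SAK} M. Saravani, S. Aslanbeigi and A. Kempf, \emph{Spacetime curvature in terms of scalar field propagators}, arXiv:1510.02725.
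\bibitem{SF} C. F. Schmidt and S. Floerchinger, \emph{Inverse scattering \& isospectrality in (analog) cosmology}, arXiv:2611.13871.
\bibitem{SG} I. E. Segal and R. W. Goodman, \emph{Anti-locality of certain Lorentz-invariant operators}, J. Math. Mech. 14 (1965), 629--638.
\bibitem{St} P. Stefanov, \emph{Uniqueness of the multi-dimensional inverse scattering problem for time dependent potentials}, Math. Z. 201 (1989), 541--559.
\bibitem{Va} T. Vachaspati, \emph{Unexciting classical backgrounds}, arXiv:2201.02196.
\bibitem{Vl} V. S. Vladimirov, \emph{Methods of the Theory of Functions of Many Complex Variables}, MIT Press, 1966.
\end{thebibliography}

\end{document}
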